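\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{\bfseries Moments of matrix elements from circular orthogonal ensembles: Hua--Pickrell weights and large degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto expressed the moments of an $N\times N$ COE matrix by orthogonal Weingarten functions. We extend his formula to the two-parameter Hua--Pickrell deformation of the COE, for all degrees and all admissible complex parameters. We also determine, to leading exponential order, how the orthogonal and unitary Weingarten functions depart from their classical approximation, for every coset-type or cycle-type and in the whole range of degrees $N^{2/3}\ll n\le N$. Our bounds solve a problem of Nissim.
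\end{abstract}

\section{Introduction and main results}

The circular orthogonal ensemble (COE) is the set of $N\times N$ symmetric unitary matrices $V=(v_{ij})$, with the probability measure invariant under $V\mapsto {}^tUVU$ for $U\in U(N)$. Put $[N]=\{1,\dots,N\}$ and $v_{\bm i}=v_{i_1i_2}v_{i_3i_4}\cdots v_{i_{2n-1}i_{2n}}$ for $\bm i\in[N]^{2n}$. The main theorem of Matsumoto \cite{M} is the formula
\begin{equation}\label{eq:M}
\bE[v_{\bm i}\overline{v_{\bm j}}]=\Bigg[\sum_{\sigma\in S_{2n},\ \bm j=\bm i^\sigma}\Wg^O_n(\sigma;z)\Bigg]_{z=N+1}
\qquad(\bm i,\bm j\in[N]^{2n}),
\end{equation}
where $\bm i^\sigma=(i_{\sigma(1)},\dots,i_{\sigma(2n)})$ and $\Wg^O_n$ is the orthogonal Weingarten function. The following work is closest to ours.
\begin{itemize}
\item Invariant ensembles: Weingarten calculus for the classical groups is developed in \cite{C,CS,CM1}, and a recursion for COE moments appears in \cite{BB}. Matsumoto \cite{M2} extended \eqref{eq:M} to the invariant measures on all classical compact symmetric spaces. Another proof of \eqref{eq:M} is in \cite{CM2}.
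\item Hua--Pickrell, or circular Jacobi, ensembles: Here the invariant measure is multiplied by powers of $\det(I-V)$ and its conjugate; see \cite{Hua,Ne,BO,BNR}. For the COE, only the invariance under $O(N)$ survives. Such an invariance reduces moments of entries to moments of traces, as in \cite{CMS}, but does not evaluate them.
\item Growing degrees: Collins and Matsumoto \cite{CM2} proved that the classical approximation of Weingarten functions is uniform for $n=o(N^{4/7})$. Nissim \cite{Ni} reached the optimal range $n=o(N^{2/3})$. His results beyond that range concern $U(N)$ and are recalled below.
\end{itemize}
We improve \eqref{eq:M} in two ways. We extend it to the Hua--Pickrell ensembles, and we find the size of its terms up to $n=N$.

For $a,b\in\bC$ with $\operatorname{Re}(a+b)>-1$, put
$$
\varphi(V)=\det(I-V)^a\det(I-\overline V)^b,\qquad Z=\bE[\varphi],\qquad \bE_{a,b}[f]=\bE[f\varphi]/Z,
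$$
using the principal branch for each eigenvalue. For $b=\bar a$ this is the Hua--Pickrell probability measure.

Let $\cP_n$ be the set of perfect matchings on $[2n]$, and let $\fe=\{\{1,2\},\{3,4\},\dots\}$. Given $n,m\ge0$, call the first $2n$ points of $[2n+2m]$ \emph{left} and the others \emph{right}. Let $\fr\in\cP_{n+m}$. We put $\Delta_\fr(\bm i,\bm j)=1$ if the concatenation of $\bm i\in[N]^{2n}$ and $\bm j\in[N]^{2m}$ is constant on each pair of $\fr$, and $\Delta_\fr(\bm i,\bm j)=0$ otherwise. Draw $\fp\in\cP_n$ on the left points and $\fq\in\cP_m$ on the right points. Together with $\fr$, they form disjoint loops. Let $T(\fp,\fq;\fr)$ be the product over these loops of
$$
\begin{cases}
-2b&\text{if the loop has only left points},\\
-2a&\text{if the loop has only right points},\\
N+1+2a+2b&\text{if each of its $\fr$-edges joins a left and a right point},\\
0&\text{otherwise}.
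\end{cases}
$$

\begin{thm}\label{thm:main}
Let $N\ge1$, $\operatorname{Re}(a+b)>-1$ and $Z\ne0$. For all $n,m\ge0$, $\bm i\in[N]^{2n}$ and $\bm j\in[N]^{2m}$, we have
$$
\bE_{a,b}[v_{\bm i}\overline{v_{\bm j}}]=\sum_{\fr\in\cP_{n+m}}\Delta_\fr(\bm i,\bm j)\,\Wg^{a,b}(\fr),
$$
where
$$
\Wg^{a,b}(\fr)=\sum_{\fp\in\cP_n}\sum_{\fq\in\cP_m}\Wg^{[N]}_n(\fe,\fp;N+1+2a)\,\Wg^{[N]}_m(\fe,\fq;N+1+2b)\,T(\fp,\fq;\fr).
$$
Here $\Wg^{[N]}_n$ is the truncated orthogonal Weingarten function in \eqref{eq:Wg}, and every term is finite.
\end{thm}

The hypotheses only say that $\bE_{a,b}$ is defined. The case $a=b=0$ is \eqref{eq:M}; see Remark \ref{rem:M}. The proof does not use Weingarten calculus for $U(N)$. The shift to $N+1$, whose origin was asked about in \cite{M}, comes here from the Jacobian $|\det g|^{N+1}$ of $H\mapsto gH\,{}^tg$ on real symmetric matrices.

We turn to large degrees. Let $\mu$ be a partition of $n$ of length $\ell$, and let $\Wg(\mu;z)$ be either the orthogonal Weingarten function at coset-type $\mu$ or the unitary one at cycle-type $\mu$. With the Catalan numbers $c_k=\frac1k\binom{2k-2}{k-1}$, define $R(\mu;z)$ by
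$$
\Wg(\mu;z)=(-1)^{n-\ell}z^{\ell-2n}c_{\mu_1}\cdots c_{\mu_\ell}\cdot R(\mu;z).
$$
The classical approximation \cite{C,CS} says that $R(\mu;z)\to1$ as $z\to\infty$ with $\mu$ fixed. In the orthogonal case these quantities are themselves COE moments: if $n\le N$ and $\pi\in S_n$ has cycle-type $\mu$, then \eqref{eq:M} gives
\begin{equation}\label{eq:perm}
\bE[v_{11}\cdots v_{nn}\overline{v_{1\pi(1)}\cdots v_{n\pi(n)}}]=2^n\,\Wg^O_n(\mu;N+1).
\end{equation}
The next two theorems hold in both the orthogonal and the unitary case, for all real $z\ge n$. For positive integers $z$, this is the whole range in which the Weingarten function of degree $n$ has no pole.

\begin{thm}\label{thm:bound}
Let $\mu\vdash n$, $z\ge n$ and $A=\sum_i\mu_i^{3/2}$. Then
\begin{equation}\label{eq:bound}
e^{-2A/z}\le R(\mu;z)\le\prod_{i=1}^{\ell}\Bigg(1+\frac{16\mu_i^{3/2}}{z}\Big(1-\frac{(n-1)^2}{z^2}\Big)^{-\mu_i}\Bigg).
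\end{equation}
If $A\le z/4$, then also $R(\mu;z)\le e^{22A/z}$.
\end{thm}

\begin{thm}\label{thm:asym}
Put $t=n^3/z^2$ and
$$
\Phi(m)=-\sum_{i=0}^{m-1}\log\Big(1-\frac{i^2}{z^2}\Big),\qquad
\Psi(\mu)=\max_{0\le j\le\ell}\big\{\Phi(\mu_1+\dots+\mu_j)-j\log t\big\}.
$$
As $t\to\infty$, uniformly over all $z\ge n$ and all $\mu\vdash n$,
$$
\log R(\mu;z)=\Psi(\mu)+o(t).
$$
\end{thm}

In particular $\max_\mu\log R(\mu;z)\sim\Phi(n)$. This is asymptotic to $n^3/(3z^2)$ if $z^{2/3}\ll n\ll z$, and to $(2-2\log2)n$ if $n\sim z$. The maximum in $\Psi$ produces a phase transition in the size of the parts (Example \ref{ex:phase}).

For comparison, Nissim \cite{Ni} proved two results for $U(N)$ beyond $N^{2/3}$. He showed that $R\to1$ if $n=o(N)$ and $n-\ell$ is bounded, and that
$$
\log R(\mu;N)\le25\,n^{5/2}N^{-2}(n-\ell)+\log(n-\ell)+2
$$
if $n\le10^{-4}N^{4/5}$ and $n-\ell\ge4$. He posed the problem of finding a similar bound for all $n=o(N)$. The parts $\mu_i\ge2$ have total size at most $2(n-\ell)$, so \eqref{eq:bound} gives, with an absolute constant $C$,
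$$
|\log R(\mu;N)|\le C\Big(\frac{n^2}{N^2}+\frac{\sqrt n}{N}\Big)(n-\ell)+\frac{Cn}{N}\qquad(n\le N/2).
$$
This solves the problem. Moreover, Theorem \ref{thm:bound} gives $R\to1$ whenever $A=o(N)$, a condition that covers both $n=o(N^{2/3})$ and his case of bounded $n-\ell$.

Section \ref{sec:Wg} collects facts on Weingarten functions. Theorems \ref{thm:main}, \ref{thm:bound} and \ref{thm:asym} are proved in sections \ref{sec:main}, \ref{sec:bound} and \ref{sec:asym}, respectively. Section \ref{sec:ex} contains examples.

\begin{remark}
If $t$ stays bounded, then \eqref{eq:bound} bounds $R$ above and below by positive constants. We do not identify the limit of $R$ in this critical window, and we do not treat the symplectic case.
\end{remark}

\section{Weingarten functions}\label{sec:Wg}

\subsection{Matchings and truncation}

We recall some facts from \cite[VII.2]{Mac} and \cite{CM1}. The union of $\fp,\fq\in\cP_n$ consists of $\ell(\fp,\fq)$ loops, with $2\mu_1\ge2\mu_2\ge\cdots$ vertices. The partition $\mu$ is the coset-type of $(\fp,\fq)$. The $S_{2n}$-module $\bC^{\cP_n}$ is the sum of the irreducible modules indexed by $2\lambda$, $\lambda\vdash n$, each occurring once. Let $\Pi_\lambda$ be the corresponding orthogonal projections, which are real symmetric matrices. Then
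\begin{equation}\label{eq:G}
G_n(z):=\big(z^{\ell(\fp,\fq)}\big)_{\fp,\fq}=\sum_{\lambda\vdash n}C'_\lambda(z)\Pi_\lambda,\qquad
C'_\lambda(z)=\prod_{(i,j)\in\lambda}(z+2j-i-1).
\end{equation}
The orthogonal Weingarten function and its truncation are
\begin{equation}\label{eq:Wg}
\Wg^O_n(\fp,\fq;z)=\sum_{\lambda\vdash n}\frac{\Pi_\lambda(\fp,\fq)}{C'_\lambda(z)},\qquad
\Wg^{[N]}_n(\fp,\fq;z)=\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)\le N}}\frac{\Pi_\lambda(\fp,\fq)}{C'_\lambda(z)}.
\end{equation}
They depend only on the coset-type, and they agree for $n\le N$. In \eqref{eq:M}, $\Wg^O_n(\sigma;z)$ means $\Wg^O_n(\fe,\sigma\fe;z)$.

\begin{lem}\label{lem:SW}
Suppose that $x:\cP_n\times[N]^{2n}\to\bC$ satisfies $x(\sigma\fp,\bm i)=x(\fp,\bm i^\sigma)$ for all $\sigma\in S_{2n}$. Then $\Pi_\lambda\,x(\cdot,\bm i)=0$ whenever $\ell(\lambda)>N$.
\end{lem}

\begin{proof}
The assignment $\fp\mapsto x(\fp,\cdot)$ extends to an $S_{2n}$-equivariant map $\bC^{\cP_n}\to(\bC^N)^{\otimes2n}$. By Schur--Weyl duality, the target contains no irreducible module with more than $N$ rows.
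\end{proof}

\subsection{Orthogonality relations}

Put $\alpha=2$ in the orthogonal case and $\alpha=1$ in the unitary case, and let
$$
W(\mu)=(-1)^{|\mu|-\ell(\mu)}z^{2|\mu|}\Wg(\mu;z)=R(\mu;z)\prod_i(zc_{\mu_i}),\qquad W(\emptyset)=1.
$$
We write $(k,\nu)$ for the partition $\nu$ with a part $k$ added. For a function $F$ on partitions, define
\begin{align*}
\cL F(k;\nu)={}&\big(z+(\alpha-1)(k-1)\big)F(k,\nu)-\delta_{k1}z^2F(\nu)\\
&-\sum_{r=1}^{k-1}F(r,k-r,\nu)-\alpha\sum_j\nu_jF(k+\nu_j,\nu\setminus\nu_j).
\end{align*}
The orthogonality relations \cite[sections 2 and 4]{CM2}, sorted by type, state that
\begin{equation}\label{eq:rec}
\cL W(k;\nu)=0\qquad\text{for all $k\ge1$ and all $\nu$},
\end{equation}
as rational functions of $z$. For instance, the orthogonal relation reads
$$
z\Wg^O_n(\fe,\fp;z)+\sum_{s=1}^{2n-2}\Wg^O_n(\fe,(s\ \,2n-1)\fp;z)=\bm 1_{\{2n-1,2n\}\in\fp}\,\Wg^O_{n-1}(\fe,\fp|_{[2n-2]};z).
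$$
If the loop through $2n-1$ has $2k$ vertices, then $k-1$ of these transpositions preserve the type, one cuts $k$ into $(r,k-r)$ for each $1\le r<k$, and $2\nu_j$ join $k$ to $\nu_j$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{A generating function}

Put $d=(N+1)/2$. For $a=b=0$, the next identity is the reproducing property of the Szeg\H{o} kernel. In general it is a form of the classical matrix Cauchy beta integral (cf.\ \cite{Hua,FK}), and we include the short proof.

\begin{prop}\label{prop:gen}
For complex symmetric matrices $Y,Y'$ of norm less than $1$,
\begin{multline}\label{eq:gen}
\bE_{a,b}\big[\det(I-YV)^{-d-a}\det(I-Y'\overline V)^{-d-b}\big]\\
=\det(I-Y)^b\det(I-Y')^a\det(I-YY')^{-d-a-b}.
\end{multline}
\end{prop}

\begin{proof}
Both sides are holomorphic in $(Y,Y')$, so we may assume $Y'=\overline Y$. All branches are fixed by continuity from $Y=0$.

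Write $V=I-2(I+iH)^{-1}$ with $H$ real symmetric. The COE measure becomes a constant multiple of $\det(I+H^2)^{-d}\,dH$; see \cite{Hua} or \cite[Chapter 2]{F}. With the symmetric matrix $X=(I-Y)^{-1}(I+Y)$, we have
$$
I-YV=(I-Y)(X+iH)(I+iH)^{-1}.
$$
All powers of $\det(I\pm iH)$ cancel, so the left side of \eqref{eq:gen} is
$$
\det(I-Y)^{-d-a}\det(I-\overline Y)^{-d-b}\,\frac{K(X)}{K(I)},
$$
where $K(X)=\int\det(X+iH)^{-d-a}\det(\overline X-iH)^{-d-b}\,dH$. The matrix
$$
S=\operatorname{Re}X=(I-Y)^{-1}(I-Y\overline Y)(I-\overline Y)^{-1}
$$
is positive definite. The substitution $H+\operatorname{Im}X=S^{1/2}H'S^{1/2}$ has Jacobian $(\det S)^d$ and gives $K(X)=(\det S)^{-d-a-b}K(I)$. This proves \eqref{eq:gen}.
\end{proof}

\subsection{Extraction of the moments}

We expand \eqref{eq:gen} in the entries of $Y=(y_{ij})$ and $Y'=(y'_{ij})$. There are $2^{k-1}(k-1)!$ matchings that join $k$ given pairs into one loop. There are $2^{2k-1}k!(k-1)!$ matchings that join $k$ left pairs and $k$ right pairs into one loop using only left--right edges. Dividing these numbers by $2^kk!$ and $(2^kk!)^2$, respectively, gives $1/(2k)$ in both cases.

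For symmetric matrices, summing over the indices along a loop produces a trace. Put $v^\fp_{\bm i}=\prod_{\{r,s\}\in\fp}v_{i_ri_s}$. The exponential formula then gives
$$
\det(I-YV)^{-z/2}=\exp\sum_{k\ge1}\frac{z\tr(YV)^k}{2k}
=\sum_{n\ge0}\sum_{\bm i\in[N]^{2n}}\frac{y_{\bm i}}{2^nn!}\sum_{\fp\in\cP_n}z^{\ell(\fe,\fp)}v^\fp_{\bm i}.
$$
In the same way, the right side of \eqref{eq:gen} equals
\begin{multline*}
\exp\sum_{k\ge1}\frac{-2b\tr Y^k-2a\tr Y'^k+(N+1+2a+2b)\tr(YY')^k}{2k}\\
=\sum_{n,m\ge0}\sum_{\bm i,\bm j}\frac{y_{\bm i}\,y'_{\bm j}}{2^{n+m}n!\,m!}\sum_{\fr\in\cP_{n+m}}T(\fe,\fe;\fr)\Delta_\fr(\bm i,\bm j).
\end{multline*}
Two pairs $(\bm i,\bm j)$ give the same monomial $y_{\bm i}y'_{\bm j}$ exactly when they lie in one orbit of the stabilizer of $(\fe,\fe)$ in $S_{2n}\times S_{2m}$. The displayed coefficients are constant on these orbits, so we may equate them. Put $z_a=N+1+2a$ and $z_b=N+1+2b$. We obtain
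\begin{equation}\label{eq:system}
\sum_{\fp',\fq'}z_a^{\ell(\fp,\fp')}z_b^{\ell(\fq,\fq')}\,\bE_{a,b}\big[v^{\fp'}_{\bm i}\overline{v^{\fq'}_{\bm j}}\big]=\sum_\fr T(\fp,\fq;\fr)\Delta_\fr(\bm i,\bm j),
\end{equation}
first for $(\fp,\fq)=(\fe,\fe)$, and then for all $(\fp,\fq)$ by permuting the entries of $\bm i$ and of $\bm j$.

The Morris integral \cite[Chapter 4]{F} states that
$$
Z=\prod_{s=0}^{N-1}\frac{\Gamma(1+s/2)\,\Gamma(1+a+b+s/2)}{\Gamma(1+a+s/2)\,\Gamma(1+b+s/2)}.
$$
Since $Z\ne0$, none of the numbers $1+a+s/2$ with $0\le s<N$ is a nonpositive integer. The factors of $C'_\lambda(z_a)$ are $2\big(j+a+(N-i)/2\big)$, so $C'_\lambda(z_a)\ne0$ for $\ell(\lambda)\le N$. The same holds for $z_b$. Hence the truncated Weingarten matrices at $z_a$ and $z_b$ are defined.

Multiply \eqref{eq:system} by $\Wg_n^{[N]}(\fe,\fp;z_a)\Wg_m^{[N]}(\fe,\fq;z_b)$ and sum over $\fp,\fq$. By \eqref{eq:G}, we have $\Wg_n^{[N]}G_n=\sum_{\ell(\lambda)\le N}\Pi_\lambda$. By Lemma \ref{lem:SW}, this projection fixes the vector $(v^\fp_{\bm i})_\fp$, and likewise for $(\overline{v^\fq_{\bm j}})_\fq$. The left side therefore becomes $\bE_{a,b}[v_{\bm i}\overline{v_{\bm j}}]$, and Theorem \ref{thm:main} follows. \qed

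\begin{remark}\label{rem:M}
Let $a=b=0$. Then $T$ vanishes unless $n=m$ and $\fr=\{\{\sigma(s),2n+s\}\mid s\in[2n]\}$ for some $\sigma\in S_{2n}$. In that case $T(\fp,\fq;\fr)=(N+1)^{\ell(\fp,\sigma\fq)}$, and $\Delta_\fr(\bm i,\bm j)=1$ means $\bm j=\bm i^\sigma$. From $\Wg^{[N]}_nG_n\Wg^{[N]}_n=\Wg^{[N]}_n$ we get $\Wg^{0,0}(\fr)=\Wg^{[N]}_n(\fe,\sigma\fe;N+1)$. The terms with $\ell(\lambda)>N$ contribute nothing to \eqref{eq:M}, by Lemma \ref{lem:SW} applied to $x(\fp,\bm i)=|\{\sigma\mid\sigma\fe=\fp,\ \bm j=\bm i^\sigma\}|$. Thus we recover \eqref{eq:M} for all $n$ and $N$.
\end{remark}

\section{Uniform bounds}\label{sec:bound}

From now on $z\ge n$, and all partitions have size at most $n$. Put $\gamma_k=4^{k-1}/c_k$. We use the standard facts $\sum_{r=1}^{k-1}c_rc_{k-r}=c_k$ for $k\ge2$, $c_{k+1}\le4c_k$, $k^{3/2}\le\gamma_k\le2k^{3/2}$, and
\begin{equation}\label{eq:cat}
2\sum_{r\ge1}c_r\Big(\frac{1-x^2}4\Big)^r=1-x\quad(0\le x\le1),\qquad
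2\sum_{r\ge k}\frac{c_r}{4^r}=\frac{k}{\gamma_k}\le\frac1{\sqrt k}.
\end{equation}

\subsection{A comparison principle}

The estimates in \cite{CM2,Ni} also start from \eqref{eq:rec}, and mainly proceed by counting paths. We compare $W$ with explicit functions instead.

\begin{lem}\label{lem:comp}
Suppose that $F$ is real, that $F(\emptyset)\ge0$, and that every nonempty partition can be written as $(k,\nu)$ with $\cL F(k;\nu)\ge0$. Then $F\ge0$. In particular $W\ge0$, and $W\le F$ if moreover $F(\emptyset)=1$.
\end{lem}

\begin{proof}
We use induction on the size $m\le n$. Let $f$ be the minimum of $\alpha^{-\ell(\mu)}F(\mu)$ over $\mu\vdash m$, attained at $(k,\nu)$ with $\cL F(k;\nu)\ge0$. Since $F(\nu)\ge0$,
$$
\big(z+(\alpha-1)(k-1)\big)f\ge\alpha(k-1)f+(m-k)f.
$$
This says $(z-m+1)f\ge0$, so $f\ge0$. For the last claim, apply this to $F-W$.
\end{proof}

\begin{lem}\label{lem:prod}
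Let $\rho>0$, $0\le x<1$, $y=4/(1-x^2)$ and $w_k=zc_k+\rho y^k$. Then $F_0(\mu)=\prod_iw_{\mu_i}$ satisfies
$$
\cL F_0(k;\nu)\ge y^kF_0(\nu)\big[\rho zx-\rho(\rho-\alpha+1)(k-1)-\alpha|\nu|\big].
$$
\end{lem}

\begin{proof}
We have $(z+(\alpha-1)(k-1))w_k\ge z^2c_k+\rho y^k(z+(\alpha-1)(k-1))$. By \eqref{eq:cat},
$$
\delta_{k1}z^2+\sum_{r=1}^{k-1}w_rw_{k-r}\le z^2c_k+\rho y^kz(1-x)+\rho^2(k-1)y^k.
$$
Finally $w_{k+l}\le y^kw_l$, because $y\ge4$. Insert these three inequalities into the definition of $\cL$.
\end{proof}

\begin{lem}\label{lem:low}
We have $W(k,\nu)\ge zc_ke^{-\gamma_k/z}W(\nu)$.
\end{lem}

\begin{proof}
We use induction on $k$, for all $\nu$ at once, and discard the last sum in \eqref{eq:rec}. For $k=1$ this gives $W(1,\nu)\ge zW(\nu)$. Let $k\ge2$. By \eqref{eq:cat},
$$
\sum_{r=1}^{k-1}c_rc_{k-r}(\gamma_r+\gamma_{k-r})=2\sum_{r=1}^{k-1}4^{k-r-1}c_r=c_k(\gamma_k-k).
$$
The induction hypothesis and Jensen's inequality give
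$$
(z+k)W(k,\nu)\ge z^2W(\nu)\sum_{r=1}^{k-1}c_rc_{k-r}e^{-(\gamma_r+\gamma_{k-r})/z}\ge z^2c_ke^{-(\gamma_k-k)/z}W(\nu).
$$
Now use $z+k\le ze^{k/z}$.
\end{proof}

\subsection{Expression in terms of Laguerre ensembles}

Weingarten functions are known to govern inverse Wishart matrices \cite{M3,CMS}, and the limit below is computed for a single part in \cite{MS}. We derive the version that we need. Let $\zeta_1,\dots,\zeta_M>0$ have joint density proportional to $\prod_i\zeta_i^ze^{-\zeta_i}\prod_{i<j}(\zeta_i-\zeta_j)^{2\alpha}$. Put $s=z^2/(\alpha M)$, $Q_k=\alpha\sum_i(s/\zeta_i)^k$ and $Q_\mu=\prod_iQ_{\mu_i}$.

\begin{lem}\label{lem:Lag}
We have $W(\mu)=\lim_{M\to\infty}\bE[Q_\mu]$. Consequently,
\begin{equation}\label{eq:merge}
W(k,l,\nu)\ge\alpha W(k+l,\nu).
\end{equation}
\end{lem}

\begin{proof}
Put $W_M(\mu)=\bE[Q_\mu]$. Multiply the density by $\zeta_i^{1-k}Q_\nu$, differentiate in $\zeta_i$, integrate, and sum over $i$. The result is zero, since $k+|\nu|\le z$ excludes boundary terms. Using
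$$
\sum_{i\ne j}\frac{\zeta_i^{1-k}-\zeta_j^{1-k}}{\zeta_i-\zeta_j}=(k-1)\sum_i\zeta_i^{-k}-\sum_{r=1}^{k-1}\sum_{i,j}\zeta_i^{-r}\zeta_j^{r-k}
$$
and $sQ_0=z^2$, we obtain
$$
\cL W_M(1;\nu)=0,\qquad \cL W_M(k;\nu)=sW_M(k-1,\nu)\quad(k\ge2).
$$
Choose one such equation for each partition of $m$. This gives a square linear system for the values of $W_M$ in size $m$. Its matrix does not depend on $M$. It is invertible by Lemma \ref{lem:comp}, applied to a homogeneous solution and to its negative. Since $s\to0$, induction on $m$ gives $W_M\to W$. Inequality \eqref{eq:merge} follows from $Q_kQ_l\ge\alpha Q_{k+l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The lower bound follows from Lemma \ref{lem:low}. In Lemma \ref{lem:prod}, take $\rho=\alpha$ and $x=(n-1)/z$. The bracket is $\alpha(n-k-|\nu|)\ge0$, so $W\le F_0$ by Lemma \ref{lem:comp}. Since $w_k/(zc_k)=1+4\alpha\gamma_k(1-x^2)^{-k}/z$, this proves \eqref{eq:bound}.

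Suppose $A\le z/4$, and put $p_i=\lceil A/\mu_i^{3/2}\rceil$, so that $\sum_i1/p_i\le1$. The partition $(\mu_i^{p_i})$, with $p_i$ parts equal to $\mu_i$, has size at most $2A/\sqrt{\mu_i}\le z/(2\sqrt{\mu_i})$. Thus Lemma \ref{lem:Lag} and \eqref{eq:bound} apply to it. H\"older's inequality and $(1-\frac1{4k})^{-k}\le\frac43$ give
\[
R(\mu;z)\le\prod_iR\big((\mu_i^{p_i});z\big)^{1/p_i}\le\prod_i\Big(1+\frac{64\mu_i^{3/2}}{3z}\Big)\le e^{22A/z}.\qedhere
\]
\end{proof}

\section{Asymptotic behavior}\label{sec:asym}

We now prove Theorem \ref{thm:asym}. Fix $0<\varepsilon\le1/2$, and let $t$ be large in terms of $\varepsilon$. Constants in $O(\cdot)$ depend only on $\varepsilon$. Put $\xi=n/z\le1$ and $\kappa_i=\xi^2\mu_i$. Then
$$
t=n\xi^2=z\xi^3=\sum_i\kappa_i,\qquad \mu_i^{3/2}/z=\kappa_i^{3/2}/t,\qquad A/z\le\sqrt t.
$$

\begin{lem}\label{lem:Phi}
For $0\le m\le m'\le n$ and $L\ge0$,
$$
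0\le\Phi(m')-\Phi(m)\le L\xi^2(m'-m)+e^{-L}t.
$$
\end{lem}

\begin{proof}
For $i<n$, convexity gives
$$
-\log(1-i^2/z^2)\le-\xi^2\log(1-i^2/n^2)\le-\xi^2\log(1-i/n).
$$
Moreover $\sum_{i<n}(-\log(1-i/n)-L)_+\le n\int_0^1(-\log(1-u)-L)_+\,du=ne^{-L}$.
\end{proof}

\subsection{The upper bound}

Put $\delta=\varepsilon\xi^2$, and take $x=\sqrt{\delta/2}$ and $\rho=\alpha\sqrt{2/\varepsilon}$ in Lemma \ref{lem:prod}. Then $\rho zx=\alpha n$, so
\begin{equation}\label{eq:defect}
\cL F_0(k;\nu)\ge-\rho^2(k-1)y^kF_0(\nu).
\end{equation}
We correct this defect by letting a subset of the parts act as a single part. For $S\subset[\ell(\mu)]$, let $\mu_S$ consist of the parts $\mu_i$ with $i\in S$. Define
$$
B(m)=\Big(\frac4{1-\delta}\Big)^me^{\Phi(m)},\qquad
F(\mu)=\sum_{S\subset[\ell(\mu)]}\alpha^{|S|}B(|\mu_S|)F_0(\mu_{S^c}).
$$

\begin{prop}\label{prop:super}
If $t$ is sufficiently large, then $W\le F$.
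\end{prop}

\begin{proof}
By Lemma \ref{lem:comp}, it suffices to prove $\cL F\ge0$. Expand $\cL F(k;\nu)$ and group the terms according to the set $S$ of selected parts of $\nu$. A joined part $k+\nu_j$ is selected exactly when $j\in S$. Writing $m=k+|\nu_S|$, we find
\begin{multline*}
\cL F(k;\nu)=\sum_{S\subset[\ell(\nu)]}\alpha^{|S|}\Big\{B(m-k)\,\cL F_0(k;\nu_{S^c})\\
+\alpha F_0(\nu_{S^c})\Big[(z-m+1)B(m)-2\sum_{r=1}^{k-1}w_rB(m-r)\Big]\Big\}.
\end{multline*}
Here the coefficient of $B(m)$ arises as $z+(\alpha-1)(k-1)-\alpha(k-1)-|\nu_S|$. Its two negative terms come from cuts with both pieces selected and from selected joins. The sum over $r$ comes from cuts with one piece selected.

By \eqref{eq:defect} and $\alpha\ge1$, it is enough to show that
\begin{equation}\label{eq:goal}
2\sum_{r=1}^{k-1}(zc_r+\rho y^r)B(m-r)+\rho^2(k-1)y^kB(m-k)\le(z-m+1)B(m)
\end{equation}
for $1\le k\le m\le n$. Put $u=(m-1)/z<\xi$ and divide \eqref{eq:goal} by $z(1-u^2)B(m)$. The right side becomes $1/(1+u)$. On the left side we use, for $1\le r\le m$,
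$$
\frac{B(m-r)}{(1-u^2)B(m)}=\Big(\frac{1-\delta}4\Big)^r\prod_{i=m-r}^{m-2}\Big(1-\frac{i^2}{z^2}\Big)\le\Big(\frac{1-\delta}4\Big)^r.
$$
Since $y(1-\delta)/4\le1-\delta/2$, the terms containing $\rho$ contribute at most $2(2\rho+\rho^2)/(\delta z)=O(\xi/t)$. By \eqref{eq:cat}, the terms containing $c_r$ with $r>\varepsilon n/6$ contribute at most $(\varepsilon n/6)^{-1/2}=O(\xi/\sqrt t)$.

In the remaining terms, $i/z\ge u':=(u-\varepsilon\xi/6)_+$. With $q=(1-\delta)(1-u'^2)$, they contribute at most
$$
(1-\delta)\sum_{r\ge1}\frac{2c_r}{4^r}q^{r-1}=\frac{1-\delta}{1+\sqrt{1-q}}\le\frac1{1+\sqrt{u'^2+\delta}},
$$
because $1-q\ge(1-\delta)^2(u'^2+\delta)$. As $u'\le\xi$, we have
$$
\sqrt{u'^2+\delta}\ge u'+\frac{\delta}{3\xi}\ge u+\frac{\varepsilon\xi}6.
$$
The left side of \eqref{eq:goal}, after the division, is therefore at most
$$
\frac1{1+u}-\frac{\varepsilon\xi}{36}+O\Big(\frac{\xi}{\sqrt t}\Big).
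$$
This proves \eqref{eq:goal} for large $t$.
\end{proof}

Put $\eta_i=8\rho\kappa_i^{3/2}/t$, so that $\eta_i\ge\rho4^{\mu_i}/(zc_{\mu_i})$. Since $\rho\ge\alpha$ and $y\le4/(1-\delta)$, Proposition \ref{prop:super} gives
$$
R(\mu;z)\le(1-\delta)^{-n}\prod_{i=1}^\ell(1+\eta_i)\sum_{S\subset[\ell]}e^{\Phi(|\mu_S|)}\prod_{i\in S}\eta_i,
$$
and $(1-\delta)^{-n}\le e^{2\varepsilon t}$. Choose $K=K(\varepsilon)$ such that $\log(1+8\rho\kappa^{3/2})\le\varepsilon\kappa$ for $\kappa>K$. Call $i$ \emph{long} if $\kappa_i>K$, and \emph{short} otherwise. Suppose that $S$ has $j$ long and $j'$ short elements. Lemma \ref{lem:Phi} with $L=\log(1/\varepsilon)$ gives
$$
\Phi(|\mu_S|)\le\Phi(\mu_1+\dots+\mu_j)+LKj'+\varepsilon t\le\Psi(\mu)+j\log t+LKj'+\varepsilon t.
$$
Summing over $S$, we obtain
$$
R(\mu;z)\le e^{\Psi(\mu)+3\varepsilon t}\prod_{i=1}^\ell(1+\eta_i)\prod_{i\text{ short}}(1+e^{LK}\eta_i)\prod_{i\text{ long}}(1+t\eta_i).
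$$
The last product is at most $e^{\varepsilon t}$ by the choice of $K$. The other two are $e^{O(t^{1/3})}$, because $\log(1+\eta)\le\frac32\eta^{2/3}$ and $\sum_i\eta_i^{2/3}=(8\rho)^{2/3}t^{1/3}$. Hence
\begin{equation}\label{eq:upper}
\log R(\mu;z)\le\Psi(\mu)+4\varepsilon t+O(t^{1/3}).
\end{equation}

\subsection{The lower bound}

We first treat a single part. Put $\varepsilon'=\varepsilon+3\varepsilon\log(1/\varepsilon)$.

\begin{lem}\label{lem:one}
If $t$ is sufficiently large, then for $1\le m\le n$,
$$
W(m)\ge4^m\exp\big(\Phi(m)-\varepsilon't-O(\sqrt t)\big).
$$
\end{lem}

\begin{proof}
Put $h=\lceil2\varepsilon n\rceil$ and $J=\lceil(\varepsilon\xi)^{-2}\rceil$. Since $J\le2n/(\varepsilon^2t)$, we may assume $6J\le\varepsilon n$, and then $h\le3\varepsilon n$. By Lemma \ref{lem:Phi} with $L=\log(1/\varepsilon)$, it suffices to prove
$$
W(m)\ge g(m):=\frac{e^{-2\sqrt t}}{8\sqrt t}\,4^me^{\Phi((m-h)_+)}.
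$$
For $m\le h$ this follows from Lemma \ref{lem:low}, because $\gamma_m/z\le2\sqrt t$.

Let $m>h$ and proceed by induction. In the relation $\cL W(m;\emptyset)=0$, apply Lemma \ref{lem:low} to the $2J$ terms $W(r,m-r)$ with $\min(r,m-r)\le J$, and apply \eqref{eq:merge} to the others. This gives
$$
(z-m+1+2\alpha J)W(m)\ge2z\sum_{r=1}^Jc_re^{-\gamma_r/z}g(m-r).
$$
With $u=(m-h)/z$, we have $g(m-r)\ge g(m)((1-u^2)/4)^r$. By $e^{-\gamma_r/z}\ge1-\gamma_r/z$ and \eqref{eq:cat}, the right side is at least
$$
g(m)\big(z(1-u)-zJ^{-1/2}-J/2\big)\ge g(m)\,(z-m+\varepsilon n-J/2).
$$
Since $\varepsilon n-J/2\ge1+2\alpha J$, we conclude that $W(m)\ge g(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Let $j_0$ attain the maximum in $\Psi(\mu)$. Let $j$ be the number of $i\le j_0$ with $\kappa_i\ge1$, and put $m=\mu_1+\dots+\mu_j$. Lemma \ref{lem:Phi} with $L=\log t$ gives $\Phi(\mu_1+\dots+\mu_{j_0})\le\Phi(m)+(j_0-j)\log t+1$, so
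$$
\Psi(\mu)\le\Phi(m)-j\log t+1.
$$
Suppose $j\ge1$. Remove the parts $\mu_i$ with $i>j$ by Lemma \ref{lem:low}, and join the others by \eqref{eq:merge}. We get
$$
R(\mu;z)\ge e^{-2\sqrt t}\,\frac{W(m)}{4^m}\prod_{i\le j}\frac{4\gamma_{\mu_i}}z\ge e^{-2\sqrt t}\,\frac{W(m)}{4^m}\,t^{-j}.
$$
Lemma \ref{lem:one} now yields
\begin{equation}\label{eq:lower}
\log R(\mu;z)\ge\Psi(\mu)-\varepsilon't-O(\sqrt t).
\end{equation}
If $j=0$, then $\Psi(\mu)\le1$ and \eqref{eq:lower} follows from \eqref{eq:bound}. Since $\varepsilon$ is arbitrary, \eqref{eq:upper} and \eqref{eq:lower} prove the theorem.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example} (Low degrees.)
Theorem \ref{thm:main} gives $\bE_{a,b}[v_{ij}]=-2b\,\delta_{ij}/(N+1+2a)$ and
$$
\bE_{a,b}[v_{ij}\overline{v_{kl}}]=\frac{4ab\,\delta_{ij}\delta_{kl}+(N+1+2a+2b)(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})}{(N+1+2a)(N+1+2b)}.
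$$
Taking $(k,l)=(i,j)$ and summing over $j$ gives $1$, as unitarity requires.
\end{example}

\begin{example} (A single diagonal element.)
Let $Y$ and $Y'$ in \eqref{eq:gen} be supported on the $(1,1)$ entry. With $d=(N+1)/2$ and $(x)_k=x(x+1)\cdots(x+k-1)$, we obtain
$$
\bE_{a,b}[v_{11}^n\overline{v_{11}}^{\,m}]=\frac{1}{(d+a)_n(d+b)_m}\sum_{k=0}^{\min(n,m)}\binom nk\binom mk k!\,(d+a+b)_k(-b)_{n-k}(-a)_{m-k}.
$$
For $a=b=0$ this is $\delta_{nm}\,n!/(d)_n$, in agreement with \cite{M}.
\end{example}

\begin{example} (Degree $N$.)
For a COE matrix, \eqref{eq:perm} and Theorem \ref{thm:asym} give
$$
\bE[v_{11}v_{22}\cdots v_{NN}\overline{v_{12}v_{23}\cdots v_{N1}}]=(-1)^{N-1}\Big(\frac{2e^2+o(1)}{N^2}\Big)^N.
$$
The classical approximation would have $8$ in place of $2e^2$.
\end{example}

\begin{example}\label{ex:phase} (A phase transition.)
Let $z=N+1$ and $N^{2/3}\ll n\ll N$. Suppose that all parts of $\mu$ equal $k\sim\theta(N/n)^2\log t$, with $\theta>0$ fixed. Since $\Phi$ is convex, the maximum in $\Psi(\mu)$ is attained at $j=0$ or $j=\ell$. Hence
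$$
\frac{N^2}{n^3}\log R(\mu;N+1)\longrightarrow\max\Big(0,\ \frac13-\frac1\theta\Big).
$$
On this scale, the moment \eqref{eq:perm} follows the classical approximation exactly when $\theta\le3$.
\end{example}

\begin{thebibliography}{99}
\bibitem{BO} A. Borodin and G. Olshanski, Infinite random matrices and ergodic measures, Comm. Math. Phys. 223 (2001).
\bibitem{BNR} P. Bourgade, A. Nikeghbali and A. Rouault, Circular Jacobi ensembles and deformed Verblunsky coefficients, Int. Math. Res. Not. (2009).
\bibitem{BB} P. W. Brouwer and C. W. J. Beenakker, Diagrammatic method of integration over the unitary group, with applications to quantum transport in mesoscopic systems, J. Math. Phys. 37 (1996).
\bibitem{C} B. Collins, Moments and cumulants of polynomial random variables on unitary groups, the Itzykson--Zuber integral, and free probability, Int. Math. Res. Not. (2003).
\bibitem{CM1} B. Collins and S. Matsumoto, On some properties of orthogonal Weingarten functions, J. Math. Phys. 50 (2009); arXiv:0903.5143.
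\bibitem{CM2} B. Collins and S. Matsumoto, Weingarten calculus via orthogonality relations: new applications, ALEA 14 (2017); arXiv:1701.04493.
\bibitem{CMS} B. Collins, S. Matsumoto and N. Saad, Integration of invariant matrices and moments of inverses of Ginibre and Wishart matrices, J. Multivariate Anal. 126 (2014).
\bibitem{CS} B. Collins and P. \'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, Comm. Math. Phys. 264 (2006).
\bibitem{FK} J. Faraut and A. Kor\'anyi, Analysis on Symmetric Cones, Oxford University Press, 1994.
\bibitem{F} P. J. Forrester, Log-Gases and Random Matrices, Princeton University Press, 2010.
\bibitem{Hua} L. K. Hua, Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains, Amer. Math. Soc., 1963.
\bibitem{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.
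\bibitem{MS} A. Maltsev and N. Simm, Moments at the hard edge and Rayleigh functions, arXiv:2604.18113.
\bibitem{M} S. Matsumoto, General moments of matrix elements from circular orthogonal ensembles, Random Matrices Theory Appl. 1 (2012); arXiv:1109.2409.
\bibitem{M3} S. Matsumoto, General moments of the inverse real Wishart distribution and orthogonal Weingarten functions, J. Theoret. Probab. 25 (2012); arXiv:1004.4717.
\bibitem{M2} S. Matsumoto, Weingarten calculus for matrix ensembles associated with compact symmetric spaces, Random Matrices Theory Appl. 2 (2013); arXiv:1301.5401.
\bibitem{Ne} Yu. A. Neretin, Hua-type integrals over unitary groups and over projective limits of unitary groups, Duke Math. J. 114 (2002).
\bibitem{Ni} R. Nissim, Sharp estimates for large $N$ Weingarten functions, arXiv:2502.15892.
\end{thebibliography}

\end{document}
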